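\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\ri{\mathrm i}
\def\rd{\,\mathrm d}
\def\mm{\mathfrak m}
\def\MM{\mathfrak M}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\title[Signs of real powers of the infinite Borwein product]
{On the signs of real powers of\\ the infinite Borwein product modulo $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P55; Secondary 11F20, 11F30}
\keywords{infinite Borwein product, sign pattern, uniform asymptotics, circle method}

\begin{document}

\begin{abstract}
We determine the signs of all coefficients $c^{(\delta)}(n)$ of
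$\prod_{n\ge1}[(1-q^n)/(1-q^{3n})]^\delta$ for $0<\delta<\delta_+$, where
$\delta_\pm=(9\pm\sqrt{73})/2$. This proves Schlosser's conjecture on the sign
pattern $+--$. It also shows that $c^{(\delta)}(n)c^{(\delta)}(n+3)\ge0$ holds
for every $n$ exactly when
$\delta\in(-\infty,0]\cup[\delta_-,1]\cup[2,\delta_+]$. The main tool is an
asymptotic formula with explicit bounds for the derivatives of the remainder with
respect to $\delta$. Unlike the formula of Schlosser and Zhou, it decides signs
uniformly as $\delta$ tends to $0$ or to $3$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For $|q|<1$, the infinite Borwein product modulo $3$ is
\[
G(q)=\prod_{n\ge1}\frac{1-q^n}{1-q^{3n}}=e^{-L(q)},\qquad
L(q)=\sum_{n\ge1}\ell(n)q^n,\qquad \ell(n)=\frac1n\sum_{d\mid n,\ 3\nmid d}d .
\]
For real $\delta$ we write
\[
G(q)^\delta=e^{-\delta L(q)}=\sum_{n\ge0}c^{(\delta)}(n)q^n
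=A^{(\delta)}(q^3)-qB^{(\delta)}(q^3)-q^2C^{(\delta)}(q^3).
\]
Andrews \cite[Theorem~2.1]{An} proved that
\begin{equation}\label{eq:per}
c^{(\delta)}(n)\,c^{(\delta)}(n+3)\ge0\qquad\text{for all }n\ge0
\end{equation}
when $\delta=1$, together with the analogue for every prime modulus. Put
\[
\delta_-=\frac{9-\sqrt{73}}2=0.2279\ldots,\qquad
\delta_+=\frac{9+\sqrt{73}}2=8.7720\ldots.
\]
In 2019 Schlosser \cite{Sc} proposed an extension to real exponents.

\begin{conjecture}\label{conj}
If $\delta\in[\delta_-,1]\cup[2,3]$, then no coefficient of $A^{(\delta)}$,
$B^{(\delta)}$ or $C^{(\delta)}$ is negative.
\end{conjecture}

The endpoints are dictated by
\begin{equation}\label{eq:first}
\begin{gathered}
c^{(\delta)}(2)=\tfrac12\delta(\delta-3),\qquad
c^{(\delta)}(3)=\tfrac16\delta(\delta-\delta_-)(\delta_+-\delta),\\
c^{(\delta)}(5)=\tfrac1{120}\delta(\delta-1)(\delta-2)(\delta-3)(24-\delta).
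\end{gathered}
\end{equation}

Schlosser and Zhou \cite[Theorem~3]{SZ} obtained an asymptotic formula for
$c^{(\delta)}(n)$ by the circle method. They deduced \cite[Corollary~5]{SZ} that
$c^{(\delta)}(n)c^{(\delta)}(n+3)>0$ for $n\ge158$ and $0.227\le\delta\le2.9999$.
L.~Wang \cite{Wa} found the signs for the integer exponents $1,\ldots,12$. The
conjectures in the appendix of \cite{SZ}, which concern other products, were
treated by Bringmann, Heim and Kane \cite{BHK}, He and Li \cite{HL}, and Padhi
\cite{Pa}. The last paper includes ranges in which a leading amplitude
degenerates. He and Li remark in their introduction that \cite[Theorem~3]{SZ} can
be used to confirm Conjecture~\ref{conj}, but we know of no written proof. At
$\delta=0$, and at $\delta=3$ when $n\equiv2\pmod3$, the leading term of that
theorem vanishes while its error bound does not. Near these exponents the theorem
as stated therefore leaves an unbounded number of coefficients undecided.

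We overcome this by estimating derivatives with respect to $\delta$. Let
\[
\Phi(X)=\sum_{m\ge0}\frac{X^m}{m!\,(m+1)!},\quad\text{so that}\quad
\Phi(X)=\frac{I_1(2\sqrt X)}{\sqrt X},\quad
\Phi(-X)=\frac{J_1(2\sqrt X)}{\sqrt X}
\]
in terms of Bessel functions. Throughout the paper
\begin{gather*}
\alpha=\frac{\log3}4,\qquad\beta=\frac{\pi^2}9,\qquad
\mu=1-\frac{\delta}{12n},\qquad y=\beta\delta n,\qquad X=\mu y,\\
\gamma=-2e^{-\alpha\delta}\cos\Big(\frac{\pi\delta}{18}+\frac{2\pi n}3\Big),
\qquad S_n(X)=\beta\,\Phi(-X)+\frac{(-1)^n\beta}4\,\Phi(-X/4).
\end{gather*}
For $n\ge1$ we define three entire functions of $\delta$ by
\[
F_n(\delta)=-\mu e^{-\alpha\delta}\,\frac{c^{(\delta)}(n)}{\delta},\qquad
U_n(\delta)=\frac\beta3\,\mu\gamma\,\Phi(X/3),\qquad
V_n(\delta)=\mu e^{\alpha\delta}S_n(X).
\]
Here $U_n$ corresponds to the leading term of \cite{SZ}. The term $V_n$ comes from
the points $q=\pm1$, where $G$ decays.

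\begin{theorem}\label{thm:as}
Write $F_n=U_n+V_n+R_n$. Then
\begin{equation}\label{eq:R0}
R_n(0)=\ell(n)-\beta\Big(1+\frac{(-1)^n}4-\frac23\cos\frac{2\pi n}3\Big).
\end{equation}
For $0\le\delta\le4$, $2\le\kappa\le n/7$ and $j\in\{1,2\}$, the $j$th derivative
of $R_n$ satisfies
\[
\big|R_n^{(j)}(\delta)\big|\le\frac{C_j\,n^j}{\kappa^{j+1}}
\exp\Big(\kappa+\frac{y}{12\kappa}-\alpha\delta\Big)
\]
with $C_1=0.055$ and $C_2=0.009$. If $\kappa\le n/50$, one may take $C_1=0.0315$.
\end{theorem}

Our main result describes the sign of every coefficient.

\begin{theorem}\label{thm:sign}
Let $n\ge1$ and $0<\delta<\delta_+$.
\begin{enumerate}
\item If $n\equiv1\pmod3$, then $c^{(\delta)}(n)<0$.
\item If $n\equiv2\pmod3$ and $n\ne5$, then $c^{(\delta)}(n)$ has the sign of
$\delta-3$.
\item If $3\mid n$, there is a number $\delta_n>0$ such that $c^{(\delta)}(n)$ has
the sign of $\delta-\delta_n$. We have $\delta_3=\delta_-$, $\delta_n<2/9$ for
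$n\ge6$, and $\delta_n=O\big((\log\log\log n)^2/n\big)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Conjecture~\ref{conj} is true. Moreover, a real number $\delta$ satisfies
\eqref{eq:per} if and only if
\[
\delta\in(-\infty,0]\cup[\delta_-,1]\cup[2,\delta_+].
\]
\end{corollary}

\begin{remark}
In particular $c^{(\delta)}(n)c^{(\delta)}(n+3)>0$ for all $n\ge6$ and
$2/9\le\delta<\delta_+$ with $\delta\ne3$. The threshold $6$, which replaces
$158$, is optimal, since the inequality fails for $n=5$ and $1\le\delta\le2$.
\end{remark}

Section~\ref{sec:as} contains the proof of Theorem~\ref{thm:as}.
Theorem~\ref{thm:sign} and Corollary~\ref{cor} are proved in
Section~\ref{sec:sign}. The finite calculations that we need are small, and their
results are collected in Appendix~\ref{sec:app}.

\section{The proof of Theorem \ref{thm:as}}\label{sec:as}

Formula \eqref{eq:R0} follows from $F_n(0)=\ell(n)$. Put
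\[
z(q)=-L(q)-\alpha,\qquad E(q)=1+12qL'(q).
\]
Differentiating $G^\delta$ with respect to $q$ gives
$[q^n]EG^\delta=(1-12n/\delta)c^{(\delta)}(n)$. Hence
\begin{equation}\label{eq:Fj}
F_n^{(j)}(\delta)=\frac1{12n}\,[q^n]\,E\,z^je^{\delta z}\qquad(j\ge0).
\end{equation}
We apply the circle method to \eqref{eq:Fj}. Modularity controls $|E|$ and
$\Re z$, and the mean value property of $z^2$ then controls $\Im z$ in mean square.

\subsection{Modular transformation and the fundamental domain}

Let $\Gamma$ be the group generated by $\Gamma_0(3)$ and $\tau\mapsto-1/(3\tau)$.
For a reduced fraction $h/k$ put
\[
(\varepsilon,\lambda)=(1,\,3\beta/k^2)\ \text{ if }3\mid k,\qquad
(\varepsilon,\lambda)=(-1,\,-\beta/k^2)\ \text{ if }3\nmid k.
\]
Write $q=e^{2\pi\ri\tau}=e^{2\pi\ri h/k-t}$. Let $\tau'$ be the image of $\tau$
under an element of $\Gamma$ sending $h/k$ to $\infty$. Then
$q'=e^{2\pi\ri\tau'}$ is a root of unity times $e^{-12|\lambda|/t}$. Dedekind's
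transformation formula for $\log\eta$ \cite[Chapter~9]{Ra} gives
\begin{equation}\label{eq:tr}
z(q)=\frac\lambda t-\frac t{12}+\ri\vartheta+\varepsilon z(q'),\qquad
E(q)=-\frac{12\lambda}{t^2}E(q').
\end{equation}
The second identity is the derivative of the first; compare
\cite[Proposition~7]{SZ}. The constant $\vartheta$ is real. It is $0$ for $k\le2$
and $\mp\pi/18$ for $h/k=\pm1/3$.

The points of greatest imaginary part in a $\Gamma$-orbit are those in
\[
\mathcal F=\{\tau:\Im\tau>0,\ |\tau-m|\ge1/\sqrt3\text{ for all }m\in\mathbb Z\}.
\]
Set $v_0=\pi/(6\sqrt3)=0.30229\ldots$. We shall use the values
\[
L(e^{-6v_0})<0.206,\qquad L(e^{-12v_0})<0.0277,\qquad E(e^{-12v_0})<1.345.
\]

\begin{lemma}\label{lem:F}
Let $\tau\in\mathcal F$ and $v=\pi\Im\tau/6$. Then $v\ge v_0/2$ and
\[
0\le v+\Re z(q)\le v-\alpha+L(e^{-12v}),\qquad |E(q)|\le1.345,\qquad
v^2|E(q)|^2\le v^2+0.074.
\]
\end{lemma}

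\begin{proof}
The bound on $v$ and the upper bound on $v+\Re z$ are clear. Let
$T=(\eta(\tau)/\eta(3\tau))^{12}$, so that $12(v+\Re z)=\log|T/27|$. Since
$T(-1/(3\tau))=729/T(\tau)$, we have $|T|=27$ on the boundary of $\mathcal F$.
Thus $|T|\ge27$ on $\mathcal F$ by the minimum principle.

The function $E$ is the square of the Borweins' cubic theta function, which near
$q=0$ equals ${}_2F_1(\frac13,\frac23;1;u)$ with $u=27/(27+T)$; see \cite{BB,Co}.
In the interior of $\mathcal F$ we have $\Re u\le1/2$, so the identity persists
there. By Euler's integral,
$|{}_2F_1(\frac13,\frac23;1;u)|\le{}_2F_1(\frac13,\frac23;1;\frac12)$. As $u=1/2$
at $\tau=\ri/\sqrt3$, this gives $|E(q)|\le E(e^{-12v_0})$.

The last inequality follows for $v\le v_0$. For $v\ge v_0$ use that
$v^2(E(e^{-12v})^2-1)$ decreases.
\end{proof}

\subsection{Major and minor arcs}

Let $\rho=\kappa/n\le1/7$ and $q=e^{-\rho+2\pi\ri x}$ with
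$x\in\mathbb R/\mathbb Z$. Each fraction has a height
$v_{h/k}=\pi\Im\tau'/6=|\lambda|\rho/|t|^2$. Let $v$ be the largest of these
heights. Then Lemma~\ref{lem:F} applies to the corresponding $\tau'$.

The \emph{major arcs} are the four sets $v_{h/k}>v_0$ with
$h/k\in\{0,\frac12,\pm\frac13\}$. They are disjoint, and $v=v_{h/k}$ on them,
because the product of two heights is at most $v_0^2$. Their union is $\MM$ and
its complement is $\mm$. A major arc is the segment $\Re t=\rho$, $|t|<r$, where
$r^2=|\lambda|\rho/v_0$. Put
\[
\theta=\sqrt{r^2-\rho^2},\qquad W=|\lambda|/r+0.39 .
\]
Then $\rho^2/r^2<0.158$, $r/\theta<1.09$ and $W>1.15$. Sums without an index will
run over the four major arcs.

On a major arc put $p=v/v_0=r^2/|t|^2$ and
\[
\Lambda(t)=\frac\lambda t+w-\frac t{12},\qquad w=\ri\vartheta-\varepsilon\alpha .
\]
By \eqref{eq:tr} we have there
\begin{equation}\label{eq:maj}
|z-\Lambda|\le0.0277e^{-12(v-v_0)},\qquad |E(q')-1|\le0.345e^{-12(v-v_0)},\qquad
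|z|,|\Lambda|\le W\sqrt p.
\end{equation}
The part of the arc with $p\le P$ has measure at most $r^2(1-1/P)/(\pi\theta)$.
For $0\le m\le2\le b$ the function $p^me^{-b(p-1)}$ decreases on $p\ge1$, so
\begin{equation}\label{eq:int}
\int_{\text{arc}}p^me^{-b(p-1)}\rd x
\le\frac{r^2}{\pi\theta}\int_1^\infty p^{m-2}e^{-b(p-1)}\rd p
\le\frac{1.09\,r}{\pi b}.
\end{equation}

\begin{lemma}\label{lem:min}
Let $v_1=\beta/(12\rho)$ and $H=\rho|E(q)|/12$. On $\mm$ we have
$\Re z\le v_1-\alpha$ and $H\le1.006\,v_1$. Furthermore,
\[
\rho\int_\mm H^2\rd x\le0.01445+0.074\rho,\qquad
\rho\int_\mm|z|^2\rd x\le0.0662 .
\]
If $\rho\le1/50$, the last constant may be replaced by $0.0582$.
\end{lemma}

\begin{proof}
Let $\mm_0$ be the part of $\mm$ where $v$ is attained by a fraction with $k\le3$.
There $v_0/2\le v\le v_0$. Since $\sqrt{2r^2-\rho^2}\le3\theta/2$, we get
$|\mm_0|\le|\MM|/2$, and hence $|\mm_0|\le1/3$. For $k\ge4$ we have
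$|\lambda|\le\beta/12$, so $v\le v_1$ throughout $\mm$.

By \eqref{eq:tr}, $H=v|E(q')|$ and
$\Re z(q)=\varepsilon(v+\Re z(q'))-\rho/12$. The function $v+L(e^{-12v})$ is
convex, and so is $vE(e^{-12v})$ for $v\ge v_0$. Evaluating at the endpoints in
Lemma~\ref{lem:F} gives the two pointwise bounds. It also gives
$|\Re z|\le\max(0.095,\,v-0.235)$. This is at most $0.095$ on $\mm_0$ and at most
$(1-2.5\rho)v$ on $\mm$.

We have $\int_{\mathbb R}v_{h/k}^2\rd x=\lambda^2/(4\rho)$. The Euler product for
$\sum\varphi(k)k^{-4}=\zeta(3)/\zeta(4)$ shows that the sum of $\lambda^2$ over all
fractions modulo $1$ is $\frac43\zeta(3)$. Therefore
\[
\int_{\mm\setminus\mm_0}v^2\rd x
\le\frac1{4\rho}\Big(\frac43\zeta(3)-\beta^2\Big(1+\frac1{16}+\frac29\Big)\Big)
\le\frac{0.01445}\rho .
\]
The bound for $\int H^2$ follows from Lemma~\ref{lem:F}, because
$v_0^2|\mm_0|\le0.074|\MM|$.

Next, $|z|^2=2(\Re z)^2-\Re z^2$ and $\int_0^1z^2\rd x=z(0)^2=\alpha^2$. Thus
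\begin{equation}\label{eq:mean}
\int_\mm|z|^2\rd x=2\int_\mm(\Re z)^2\rd x-\alpha^2+\Re\int_\MM z^2\rd x .
\end{equation}
The first term on the right is at most $0.0289(1-2.5\rho)^2/\rho+0.0061$. By
\eqref{eq:maj} and \eqref{eq:int}, replacing $z^2$ by $\Lambda^2$ in the last term
costs at most $0.0053\sum rW<0.0152$. We have
$\Lambda^2=\lambda^2/t^2+2\lambda w/t-\lambda/6+(w-t/12)^2$, and the last square
has real part at most $0.0822$. So
\begin{align*}
\pi\,\Re\int_{\text{arc}}\Lambda^2\rd x
&\le\frac{\lambda^2\theta}{r^2}-2\alpha|\lambda|\arccos\frac\rho r
+\Big(0.0822-\frac\lambda6\Big)\theta\\
&\le\frac{\lambda^2}r-\pi\alpha|\lambda|+\Big(0.2533-\frac\lambda6\Big)r,
\end{align*}
where we used $\arcsin(\rho/r)\le1.03\rho/r$. The four integrals therefore total at
most $0.3035\rho^{-1/2}-0.5772+0.49\rho^{1/2}$. Now \eqref{eq:mean} yields
\[
\rho\int_\mm|z|^2\rd x\le0.029+0.304\rho^{1/2}-0.77\rho+0.56\rho^{3/2}.
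\]
Maximizing this cubic in $\rho^{1/2}$ finishes the proof.
\end{proof}

\subsection{The remainder}

Write \eqref{eq:Fj} as an integral over $x$. On each major arc replace
$Ez^je^{\delta z}$ by $-12\lambda t^{-2}\Lambda^je^{\delta\Lambda}$, and close the
contour along the arc $|t|=r$, $\Re t\le\rho$. The closed integral is the $j$th
derivative in $\delta$ of
\[
-\frac\lambda n\,e^{-2\pi\ri nh/k}\operatorname*{Res}_{t=0}
\frac{e^{\delta\Lambda+nt}}{t^2}
=-\mu\lambda\,e^{\delta w-2\pi\ri nh/k}\,\Phi(\lambda X/\beta).
\]
These four terms add up to $U_n+V_n$. Thus $R_n^{(j)}$ consists of three errors.
We estimate each after division by $\kappa^{-1}e^{\kappa+\delta(v_1-\alpha)}$,
noting that $v_1-\alpha>0.36$.

The minor arcs contribute at most $\int_\mm H|z|^j\rd x$.

On a major arc, $\Re z$ and $\Re\Lambda$ are at most $v-v_0+0.056$. By
\eqref{eq:maj},
\[
v\,\big|E(q')z^je^{\delta z}-\Lambda^je^{\delta\Lambda}\big|
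\le v_0W^j(0.394+0.028\delta)\,e^{0.056\delta}\,p^{1+j/2}e^{-(12-\delta)v_0(p-1)}.
\]
By \eqref{eq:int}, the replacement contributes at most $0.0114\,rW^j$ for
$0\le\delta\le4$.

On a closing arc we have $|\Lambda|\le W$ and
$\Re(\lambda/t)=\varepsilon v_0\Re t/\rho$. Since $\kappa\ge2$ and $n\ge14$,
\[
\Re(\delta\Lambda+nt)\le\kappa+0.028\delta-n(1-0.158\delta)(\rho-\Re t).
\]
Also, $\rho-\Re t$ is at least $2/\pi$ times the arc length to the nearer endpoint.
Hence the closing arc contributes at most
\[
\frac{v_0W^j}{2n}\cdot\frac{e^{(0.028-0.36)\delta}}{1-0.158\delta}
\le0.0756\,\rho W^j .
\]

It follows that we may take for $C_j$ any upper bound of
\[
\rho^j\int_\mm H|z|^j\rd x+\rho^j\sum(0.0114\,r+0.0756\,\rho)W^j .
\]
The second term increases with $\rho$. For $j=1$, Lemma~\ref{lem:min} and the
Cauchy--Schwarz inequality give the bound $0.0408+0.0134$, and $0.0305+0.001$ if
$\rho\le1/50$. For $j=2$ we use $H\le1.006v_1$ and obtain $0.0061+0.0029$. This
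proves Theorem~\ref{thm:as}.\qed

\section{Sign pattern of the coefficients}\label{sec:sign}

\subsection{Preliminary estimates}

We use the following standard facts about Bessel functions \cite{Wat}, for $X\ge0$.
\begin{itemize}
\item $\Phi$ and its derivatives are positive, increasing and log-concave, their
zeros being real and negative. The recurrence for $I_\nu$ gives
$\Phi(X)\le(\sqrt X+2)\Phi'(X)$. The quotient $I_2/I_1$ is increasing.
\item $\Phi(-X)$ decreases from $1$ to a minimum above $-0.133$ at $X\approx6.59$.
Its later extrema lie in $(-0.041,0.065)$. Also $\Phi(-3)=0.0880\ldots$ and
$\Phi(-12)=-0.0076\ldots$.
\item $\Phi'(-X)=J_2(2\sqrt X)/X$ decreases from $1/2$ to a minimum at
$X\approx10.2$, and from there on lies in $(-0.03,0.03)$. Finally $|J_2|<0.49$ and
$|\Phi''(-X)|\le1/6$.
\end{itemize}
In particular,
\begin{equation}\label{eq:S}
S_n(X)\ge-0.42\quad(X\ge0),\qquad -0.082\le S_n(X)\le0.108\quad(X\ge12).
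\end{equation}
Integrating the bound of Theorem~\ref{thm:as} gives
\begin{equation}\label{eq:lip}
|R_n(\delta)-R_n(0)|\le\frac{12C_1}\beta\,\frac{e^\kappa}\kappa
\big(e^{y/(12\kappa)}-1\big).
\end{equation}

When $y\ge48$ we take $\kappa=\sqrt{y/12}$. This is admissible if $n\ge4.5\delta$,
which will always hold and which implies $\mu\ge0.98$. The function
$\log\Phi(3.92\kappa^2)$ is convex in $\kappa$. At $\kappa=2$ its value exceeds
$\log93.5$ and its slope exceeds $3.2$. Together with \eqref{eq:lip}, this gives
\begin{equation}\label{eq:big}
\Phi(X/3)\ge93.5\,e^{3.2(\kappa-2)},\qquad
|R_n(\delta)-R_n(0)|\le16.5\,e^{2(\kappa-2)}-2\qquad(y\ge48).
\end{equation}

\subsection{The first fourteen coefficients}

\begin{proposition}\label{p:small}
Let $n\le14$. Part~(1) of Theorem~\ref{thm:sign} holds for $\delta\le13/4$, and
part~(2) for $\delta\le6$. The sign assertions of part~(3) hold for $\delta\le1/2$
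and for $6\le\delta<\delta_+$.
\end{proposition}

\begin{proof}
The coefficients are computed from
$nc^{(\delta)}(n)=-\delta\sum_{m=1}^nm\ell(m)c^{(\delta)}(n-m)$. For $n\le5$ use
\eqref{eq:first}, $c^{(\delta)}(1)=-\delta$ and
$24c^{(\delta)}(4)=-\delta(42-35\delta+18\delta^2-\delta^3)$. For $n\ge6$ write
$c^{(\delta)}(n)=-\delta(3-\delta)Q_n$ if $n\equiv2\pmod3$, and
$c^{(\delta)}(n)=-\delta Q_n$ otherwise. Expand
\[
Q_n=\sum_ia_i\delta^i=\sum_ib_is^i,\qquad s=\delta-1 .
\]

Let $3\nmid n$. Table~\ref{t:poly} lists the first coefficients. From degree $4$ on,
both sequences alternate in sign, with $|a_{2i+1}|\le a_{2i}$ for $i\ge2$ and
$|b_{2i+1}|\le b_{2i}/5$ for $i\ge3$. So $Q_n$ is bounded below by its cubic part in
$\delta$ for $0\le\delta\le\frac12$, and by its cubic part in $s$ for
$-\frac12\le s\le\frac94$. These cubics are positive there. For $n=8,11,14$ and
$0\le s\le5$, the terms of degree at least $4$ sum to at least
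\[
s^4\big(b_4+b_5s+(b_6+5b_7)s^2\big)\ge0.024s^4,\quad0.09s^4,\quad0.04s^4,
\]
respectively. Adding $b_2s^2+b_3s^3$ leaves a non-negative quantity, so $Q_n>0$.

Let $n\in\{6,9,12\}$. Then
\begin{align*}
Q_6&\approx0.5-3.881\delta+1.938\delta^2-0.618\delta^3+0.063\delta^4-\cdots,\\
Q_9&\approx0.111-5.856\delta+5.484\delta^2-3.515\delta^3+0.895\delta^4-\cdots,\\
Q_{12}&\approx0.583-8.606\delta+10.986\delta^2-10.276\delta^3+4.261\delta^4-\cdots.
\end{align*}
The omitted coefficients alternate in sign, with $i|a_i|$ decreasing. Hence $Q_n$
decreases on $[0,\frac12]$ and $Q_n(0)>0>Q_n(\frac29)$. Finally, for
$u=9-\delta\in[0.22,3]$, expansion at $\delta=9$ gives
\begin{align*}
-720\,Q_6&=u\,(-40+306\delta-121\delta^2+36\delta^3-\delta^4)>0,\\
-Q_9&\ge u\,(95-45u+8u^2-0.71u^3)\ge12u,\\
-Q_{12}&\ge-1+u\,(450-249u+58u^2-7.6u^3)\ge19u-1>0.\qedhere
\end{align*}
\end{proof}

\subsection{Indices not divisible by $3$}

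\begin{proposition}\label{p:zero}
Let $n\ge16$ and $\delta\ge0$. Then $F_n(\delta)>0$ in each of these cases:
\begin{enumerate}
\item[(a)] $n\equiv1\pmod3$ and $\delta\le13/4$;
\item[(b)] $n\equiv2\pmod3$ and $\delta\le3/4$;
\item[(c)] $n\equiv2\pmod3$, $n\ge44$ and $\delta\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\gamma=2e^{-\alpha\delta}\sin(\pi(3\pm\delta)/18)$, with the plus sign in
case~(a). This is log-concave in $\delta$. For $3\nmid n$ we have
$\ell(n)=\sum_{d\mid n}1/d$, so \eqref{eq:R0} gives
\begin{equation}\label{eq:R0b}
R_n(0)\ge\tfrac1n-0.1881\quad(n\text{ odd}),\qquad
R_n(0)\ge\tfrac1n-0.2364\quad(n\text{ even}).
\end{equation}

\emph{The range $y\ge48$.} We claim that $\gamma e^{1.2(\kappa-2)}\ge0.519$. In
case~(a), and whenever $\delta\le1$, already $\gamma\ge0.519$. In case~(c) with
$\delta\ge1$ we have $\gamma\ge0.519e^{-0.96(\delta-1)}$ and
$\kappa\ge2\sqrt\delta\ge2+0.82(\delta-1)$, which proves the claim. By
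\eqref{eq:big}, $U_n\ge17e^{2(\kappa-2)}$. Since $V_n+R_n(0)>-1$, we get $F_n>0$.

\emph{The remainder for $y\le48$.} Put
\[
e_1(X)=0.02X+8\big(e^{X/35.8}-1-X/35.8\big),\qquad
e_2(X)=1.28\big(e^{X/24}-1\big).
\]
If $n\ge100$, then \eqref{eq:lip} with $\kappa=2$ and $C_1=0.0315$ gives
$R_n(0)-R_n(\delta)\le e_2(X)$.

If $n<100$, we use one more Taylor coefficient. The definitions give
\begin{multline}\label{eq:R1}
R_n'(0)=\frac{n\beta^2}2\Big(\frac89+\frac{(-1)^n}{16}\Big)
-\frac12\sum_{m=1}^{n-1}\ell(m)\ell(n-m)-\alpha\ell(n)\\
-\alpha\beta\Big(\frac23+\frac{(-1)^n}4\Big)
-\frac{\pi\beta}{27}\sin\frac{2\pi n}3-\frac{R_n(0)}{12n}.
\end{multline}
Table~\ref{t:der} and the value $R_{17}'(0)=-0.3623\ldots$ show that
$R_n'(0)\ge-0.0214n$. Theorem~\ref{thm:as} with $\kappa=\min(3,n/7)$ gives
$|R_n''(\delta)|\le0.00742\,n^2e^{y/36}$. Therefore
\[
R_n(0)-R_n(\delta)\le0.0196y+8\big(e^{y/36}-1-y/36\big).
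\]
This is at most $e_1(X)$ if $y\le1.004X$, which holds when $X\le12$ and in cases (b)
and (c). In case~(a) we have $y\le1.015X$, and the bound is at most $1.2e_1(X)$.

\emph{The range $X\le12$.} Here $\delta\le0.916X/n\le0.687$. The function
$e^{-\alpha\delta}\sin(\pi(3-\delta)/18)$ is convex, so
$\mu\gamma\ge1-0.583\delta$. Also $1\le\mu e^{\alpha\delta}\le1+0.303\delta$, and
$S_2(X)\ge S_1(X)+0.048$. By \eqref{eq:S} and \eqref{eq:R0b}, for either parity,
\[
U_n+V_n+R_n(0)\ge D(X)-D_1(X)/n,
\]
where
\[
D(X)=\frac\beta3\Phi(X/3)+S_1(X)-0.189,\quad
D_1(X)=\max\big(0,\,(0.196\,\Phi(X/3)+0.117)X-1\big).
\]
It suffices to show that $D$ exceeds the two convex functions $D_1/16+e_1$ and
$D_1/100+e_2$ on $[0,12]$. There $D''\le0.204$. Suppose one of the two differences
has positive values $a,b$ at consecutive integers. Between them it is at least
$(1-s)a+sb-0.102s(1-s)$ with $0\le s\le1$, which is positive if
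$\sqrt a+\sqrt b>0.32$. Table~\ref{t:D} confirms this condition in every case.

\emph{The range $X\ge12$, $y\le48$.} We have
\begin{equation}\label{eq:mid}
\begin{aligned}
0.226\,\Phi(X/3)&>0.345+e_1(X)\qquad(12\le X\le48),\\
0.189\,\Phi(X/3)&>0.345+e_1(X)\qquad(35\le X\le48).
\end{aligned}
\end{equation}
Indeed, at the left endpoints the values, first derivatives and second derivatives
of the two sides compare as
\[
1.10>1.09,\quad0.12>0.11,\quad0.010>0.009;\qquad
7.3>6.5,\quad0.56>0.40,\quad0.037>0.017 .
\]
The inequality between the second derivatives also holds at $X=48$. By
log-concavity of $\Phi''$ it holds throughout, and \eqref{eq:mid} follows.

In cases (b) and (c) we have $\delta\le1$, so $V_n+R_n(0)\ge-0.345$. Either
$\delta\le3/4$ and $\beta\mu\gamma/3\ge0.226$, or $X\ge35$ and
$\beta\mu\gamma/3\ge0.189$. Thus \eqref{eq:mid} settles these cases for $n<100$.

In case~(a) we have $\delta\le2.74$, and for $n\ge100$ we have $\delta\le0.44$. In
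both situations $\beta\mu\gamma/3\ge1.2\cdot0.226$ and
$V_n+R_n(0)\ge-1.2\cdot0.345$. Also $e_2\le1.2e_1$ on $[12,48]$, by the same
comparison of derivatives. So the first inequality in \eqref{eq:mid} applies.
\end{proof}

\subsection{Exponents around $3$}

\begin{proposition}\label{p:three}
If $n\equiv2\pmod3$, $n\ge17$ and $0\le\delta\le15/4$, then $F_n(\delta)$ has the
sign of $3-\delta$.
\end{proposition}

\begin{proof}
By Jacobi's identity, $\prod(1-q^m)^3$ is supported on the triangular numbers, none
of which is $2$ modulo $3$. Hence $C^{(3)}=0$. As $U_n(3)=0$, we get
$(V_n+R_n)(3)=0$. From \eqref{eq:S} and $|J_2|<0.49$,
\begin{equation}\label{eq:V}
|V_n'(\delta)|\le e^{\alpha\delta}(0.03+0.672/\delta)\le0.64\qquad(2\le\delta\le4).
\end{equation}
On $[2,3]$ the logarithmic derivative of $U_n(\delta)/(3-\delta)$ is at least
\[
\frac{\beta(n-1/2)}{3(\sqrt{\beta n}+2)}-\alpha-0.005>0.65 .
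\]
Consequently
\begin{equation}\label{eq:U}
U_n(\delta)\ge(3-\delta)\big(1+0.65(\delta-2)\big)U_n(2)\qquad(2\le\delta\le3).
\end{equation}

Let $3<\delta\le15/4$. Then $\kappa=\sqrt{y/12}\ge2.15$. For fixed $\kappa$ the
bound in Theorem~\ref{thm:as} increases with $\delta$, so
$|R_n'|\le0.201e^{2\kappa-\alpha\delta}$ on $[3,\delta]$. By \eqref{eq:big} and
\eqref{eq:V},
\[
e^{\alpha\delta}\frac{F_n(\delta)}{3-\delta}
\ge11.6\,e^{3.2(\kappa-2)}-11\,e^{2(\kappa-2)}-1.8>0 .
\]

Let $n\ge44$ and $2\le\delta<3$. Apply Theorem~\ref{thm:as} with
$\kappa=\sqrt{\beta n}/2$, and bound $U_n(2)$ by \eqref{eq:big}. This gives
\[
\frac{F_n(\delta)}{3-\delta}
\ge6.8\,e^{3.2(\sqrt{\beta n/6}-2)}-0.089\,e^{\sqrt{\beta n}}-0.64 .
\]
The right side exceeds $5$ at $n=44$, and its first term has the largest
exponential rate. So it is positive.

By Proposition~\ref{p:zero}, only $17\le n\le41$ and $3/4\le\delta<3$ remain. Here
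we interpolate linearly between integer exponents. Theorem~\ref{thm:as} with
$\kappa=n/7$ gives $|R_n''|\le Ke^{0.366\delta}$, where $K=3.087e^{n/7}/n$. Put
\[
d=\max\big(0,\ U_n(1)-F_n(1),\ U_n(2)-F_n(2)\big).
\]
The function $U_n$ is log-concave on $[0,3)$, with $U_n(0)=\beta/3<U_n(1)<U_n(2)$.
Interpolating $R_n$ on $[0,1]$ and on $[1,2]$, and using \eqref{eq:S} and
\eqref{eq:R0b}, we obtain
\begin{align*}
F_n(\delta)&\ge0.77\,U_n(1)^{3/4}-d-0.28-0.14K&&(3/4\le\delta\le1),\\
F_n(\delta)&\ge U_n(1)-d-0.33-0.26K&&(1\le\delta\le2).
\end{align*}
For $\delta=2+s$ with $0\le s<1$, the functions $R_n$ and $V_n$ differ from their
linear interpolants by at most $1.5Ks(1-s)$ and $1.28s(1-s)$. By \eqref{eq:U},
\[
\frac{F_n(\delta)}{3-\delta}\ge(1+0.65s)U_n(2)-d-(1.28+1.5K)s .
\]
Table~\ref{t:int} shows that all three lower bounds are positive.
\end{proof}

\subsection{Indices divisible by $3$}

\begin{proposition}\label{p:mult}
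Let $3\mid n$ and $n\ge15$. Then $F_n$ is strictly decreasing on $[0,2/9]$ and
negative on $[2/9,1/2]$. Its zero $\delta_n$ in $(0,2/9)$ is
$O\big((\log\log\log n)^2/n\big)$.
\end{proposition}

\begin{proof}
Let $\delta\le2/9$. The logarithmic derivative of $|\mu\gamma|$ is at least
$-0.288$. Using $\Phi(X/3)\le(\sqrt{X/3}+2)\Phi'(X/3)$ and $n\ge15$, we find
\[
e^{\alpha\delta}U_n'/n\le-0.222\,\Phi'(X/3).
\]
Further,
\[
e^{\alpha\delta}V_n'/n=\theta_1\big(\theta_2\beta S_n'(X)+\theta_3S_n(X)\big),
\quad\theta_1\in[1,1.13],\ \theta_2\in[0.997,1],\ \theta_3\in[0,0.0184].
\]
The facts about $\Phi$ show that this is at most $-0.046$ for $X\le4$, at most
$0.034$ for $4\le X\le6$, and at most $0.07$ for $X\ge6$. Here we used
$\Phi'(-4)>0.091$, $\Phi'(-6)>0$, $\Phi'(-1)<0.353$, $\Phi'(-1.5)<0.293$,
$\Phi(-1)<0.577$ and $\Phi(-1.5)<0.416$.

With $\kappa=2$ we have $e^{\alpha\delta}|R_n'|/n\le0.102e^{X/23.9}$. As
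$\Phi'(0)=1/2$ and $\Phi'(4/3)>0.762$, it follows that $F_n'<0$ for $X\le6$. The
inequality
\[
0.222\,\Phi'(X/3)>0.102e^{X/23.9}+0.07
\]
holds at $X=6$ and at $X=48$. It holds in between, since the left side is
log-concave and the right side is log-convex. For $y\ge48$, \eqref{eq:big} gives
$\Phi'(X/3)\ge e^{2\kappa}/\kappa^2$, whereas
$e^{\alpha\delta}|R_n'|/n\le0.055e^{2\kappa}/\kappa^2$. Thus $F_n'<0$ on $[0,2/9]$.

Now let $\delta\le1/2$ and $X\ge3.6$. Then $\Phi(-X)\le0.065$, and \eqref{eq:R0}
gives $V_n+R_n(0)\le\ell(n)+0.04$. So
\begin{equation}\label{eq:mult}
F_n(\delta)\le-0.632\,\Phi(X/3)+\ell(n)+0.04+|R_n(\delta)-R_n(0)|.
\end{equation}
We have $\ell(n)\le n/37$. This is checked directly for $n\le45$, and follows from
$3\ell(n)\le1+\log(n/3)$ otherwise. If $\delta\ge2/9$, then $X\ge3.6$ and
$\ell(n)\le0.112X$. For $y\le48$, \eqref{eq:lip} bounds the last term of
\eqref{eq:mult} by
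\[
2.23\big(e^{X/23.9}-1\big)\le0.0934X+0.00196X^2+0.00005X^3 .
\]
Keeping four terms of $\Phi$, we get
\[
-F_n(\delta)\ge0.59-0.101X+0.0038X^2+0.00011X^3>0.
\]
For $y\ge48$ and any $\delta\le1/2$, \eqref{eq:big} and \eqref{eq:mult} give
$F_n(\delta)\le\ell(n)-42e^{3.2(\kappa-2)}$. This is negative if $\delta\ge2/9$,
since then $\ell(n)\le1.35\kappa^2$. The same inequality gives the bound for
$\delta_n$, because $\ell(n)=O(\log\log n)$.
\end{proof}

\subsection{Larger exponents}

\begin{proposition}\label{p:large}
Let $n\ge15$. Then $c^{(\delta)}(n)>0$ if $n\equiv2\pmod3$ and
$15/4\le\delta\le6$, and also if $3\mid n$ and $6\le\delta\le\delta_+$.
\end{proposition}

\begin{proof}
We use the case $p=3$ of \cite[Theorem~3]{SZ}. After evaluating its constants, it
states that for $0<\delta\le9$ and $N\ge1$,
\[
c^{(\delta)}(n)=\beta\delta\sum_{k=1}^N\frac{\mathcal A_k}k\,
\Phi\Big(\frac X{3k^2}\Big)+e^{4\pi\mu n/(9N^2)}\mathcal E,
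\qquad|\mathcal E|\le2.33\cdot1.692^\delta .
\]
Here $|\mathcal A_k|\le\frac23$ and $\mathcal A_1=\frac23\chi$, with
$\chi=\cos(\pi\delta/18+2\pi n/3)$. Put $\xi=2\sqrt{X/3}$ and $N=\lceil\xi\rceil$.
For $\delta\ge15/4$, the coefficient is then positive provided that
\[
\chi>\frac{\Phi(\xi^2/16)\log(\xi+1)+4.2\cdot1.692^\delta/\delta}{\Phi(\xi^2/4)} .
\]
The right side increases with $\delta$ for fixed $\xi$. It decreases with $\xi\ge9$
for fixed $\delta$, as $I_2(\xi)/I_1(\xi)>0.8$. The following bounds finish the
proof.
\[
\begin{array}{cc|ccc}
n\bmod3&\delta&\xi\ge&\text{right side}\le&\chi\ge\\ \hline
2&[15/4,6]&9.5&0.11&0.13\\
0&[6,8]&11&0.06&0.17\\
0&[8,\delta_+]&12&0.036&0.039
\end{array}\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{thm:sign}}

For $\delta>0$, the numbers $F_n(\delta)$ and $c^{(\delta)}(n)$ have opposite signs.
Propositions \ref{p:small}--\ref{p:large} thus give part~(1) for $\delta\le13/4$,
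part~(2) for $\delta\le6$, and part~(3) for $\delta\le1/2$ and for $\delta\ge6$. The
rest follows from $G^{\delta+\epsilon}=G^\delta G^\epsilon$. We write $f\succ0$ if
all coefficients of $f$ are positive, and $f\succeq0$ if they are non-negative.

First,
\begin{equation}\label{eq:A}
A^{(\delta+\epsilon)}=A^{(\delta)}A^{(\epsilon)}
+q\big(B^{(\delta)}C^{(\epsilon)}+C^{(\delta)}B^{(\epsilon)}\big).
\end{equation}
Taking $\epsilon=\delta$ twice extends $A^{(\delta)}\succ0$ from
$(\frac14,\frac12]$ to $(\frac14,2]$.

Next take $\delta=1$ and $1<\epsilon\le3$. Only the coefficient of $q$ in
$C^{(\epsilon)}$ can be negative. By \eqref{eq:first} it is then smaller in
absolute value than the constant term, so $C^{(\epsilon)}/(1-q)\succeq0$. The
pentagonal number theorem and the triple product identity give
\[
B^{(1)}(q)=\prod_{m\not\equiv0,\pm2\ (\mathrm{mod}\ 9)}\frac1{1-q^m}.
\]
Thus $(1-q)B^{(1)}\succeq0$, and hence $B^{(1)}C^{(\epsilon)}\succeq0$. Two
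applications of \eqref{eq:A} extend $A^{(\delta)}\succ0$ up to $\delta=4$. Doubling
the exponents in $(2,3]$ extends it up to $\delta=6$. This proves part~(3).

Finally, since $C^{(3)}=0$,
\[
B^{(3+\epsilon)}=A^{(3)}B^{(\epsilon)}+B^{(3)}A^{(\epsilon)},\qquad
C^{(3+\epsilon)}=A^{(3)}C^{(\epsilon)}-B^{(3)}B^{(\epsilon)}.
\]
The first identity, used for $\frac14<\epsilon\le3$ and then for $3<\epsilon\le6$,
completes part~(1). The second, used for $3<\epsilon\le6$, completes part~(2).\qed

\subsection{The proof of Corollary \ref{cor}}

By Theorem~\ref{thm:sign}, \eqref{eq:first} and continuity, the coefficients follow
the pattern $+--$ for $\delta\in[\delta_-,1]\cup[2,3]$ and the pattern $+-+$ for
$\delta\in[3,\delta_+]$, zeros being allowed. For $\delta\le0$ all coefficients of
$e^{-\delta L}$ are non-negative.

Conversely, let $\delta>0$ satisfy \eqref{eq:per}. By \eqref{eq:first}, the case
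$n=0$ forces $\delta_-\le\delta\le\delta_+$, and the case $n=2$ excludes
$1<\delta<2$.\qed

\appendix
\section{Numerical data}\label{sec:app}

Tables \ref{t:poly} and \ref{t:der} come from the recurrence for $c^{(\delta)}(n)$
and from the finite sum \eqref{eq:R1}. Tables \ref{t:D} and \ref{t:int} use the
power series of $\Phi$. The integer entries of Table~\ref{t:int} follow from the
pentagonal number theorem.

\begin{table}[ht]
\footnotesize\setlength{\arraycolsep}{3pt}
\caption{Rounded Taylor coefficients of $Q_n$ at $0$ and at $1$.}\label{t:poly}
$\begin{array}{r|rrrr|rrrrrrrr}
n&a_0&a_1&a_2&a_3&b_0&b_1&b_2&b_3&b_4&b_5&b_6&b_7\\ \hline
7&1.143&-2.883&3.656&-1.104&1&1.860&1.429&-0.420&0.1419&-0.0113&0.0002&0\\
8&0.625&-1.066&1.206&-0.307&0.5&0.591&0.529&-0.152&0.0340&-0.0019&0.0000&0\\
10&1.800&-4.900&8.475&-4.809&2&3.123&1.738&-0.380&0.6427&-0.1416&0.0197&-0.0013\\
11&0.364&-1.609&2.832&-1.456&0.5&1.114&0.484&-0.262&0.1946&-0.0335&0.00365&-0.00019\\
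13&1.077&-5.836&15.455&-12.759&3&5.761&2.646&0.706&1.2506&-0.4845&0.1396&-0.0204\\
14&0.571&-2.206&5.194&-3.981&1&1.609&0.566&0.004&0.4371&-0.1449&0.03203&-0.00372
\end{array}$
\end{table}

\begin{table}[ht]
\footnotesize\setlength{\arraycolsep}{3pt}
\caption{The values $R_n'(0)$ for $n=6m+i$, with error less than $0.1$.}\label{t:der}
$\begin{array}{r|rrrrrrrrrrrrrr}
m&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
i=-2&-0.2&-0.1&0.1&-0.1&-0.1&0.3&-0.3&0.3&0.1&-0.1&0.4&0.3&-0.2&1.0\\
i=-1&-0.4&-0.1&-0.2&-0.4&-0.4&0.0&-0.4&-0.3&-0.5&-0.7&-0.5&0.1&-0.5&-0.7\\
i=1&0.3&-0.2&0.2&-0.1&-0.1&0.0&0.1&-0.2&-0.1&0.1&-0.1&-0.7&0.0&-0.3\\
i=2&0.2&0.2&0.0&0.9&-0.1&0.3&0.2&0.8&0.2&0.9&-0.3&0.9&0.2&0.9
\end{array}$
\end{table}

\begin{table}[ht]
\footnotesize\setlength{\arraycolsep}{4pt}
\caption{Bounds for Proposition~\ref{p:zero}, in units of $10^{-3}$.}\label{t:D}
$\begin{array}{r|rrrrrrrrrrrrr}
X&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
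D\ge&999&632&411&305&286&333&431&566&730&915&1117&1333&1562\\
D_1/16+e_1\le&0&24&53&107&189&285&397&526&674&842&1032&1247&1488\\
D_1/100+e_2\le&0&55&112&174&242&313&389&470&555&645&740&842&950
\end{array}$
\end{table}

\begin{table}[ht]
\footnotesize
\caption{Data for Proposition~\ref{p:three}.}\label{t:int}
$\begin{array}{r|rrrrrrrrr}
n&17&20&23&26&29&32&35&38&41\\ \hline
-c^{(1)}(n)&2&4&4&6&7&10&12&17&19\\
-c^{(2)}(n)&10&20&28&47&66&102&144&216&296\\
U_n(1)\ge&1.80&2.45&3.29&4.36&5.70&7.38&9.48&12.0&15.2\\
U_n(2)\ge&3.27&5.30&8.36&12.8&19.4&28.8&42.1&60.7&86.5\\
d\le&0.43&0&0.36&0&0.53&0&0.83&0&1.53\\
K\le&2.07&2.70&3.60&4.88&6.72&9.34&13.1&18.6&26.4
\end{array}$
\end{table}

\clearpage
\end{document}
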